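\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\q{\mathfrak{q}}
\def\e{\operatorname{e}}
\def\Coker{\operatorname{Coker}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\begin{document}
\title[Brauer--Thrall without G-regularity]{Brauer--Thrall for totally reflexive modules\\
without G-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\{x,y\}$ be a pair of exact zerodivisors of a commutative Noetherian local ring $R$ with $\dim R/(x,y)\ge2$.
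Celikbas, Gheibi and Takahashi proved both Brauer--Thrall type theorems for totally reflexive $R$-modules, assuming that $R/(x)$ has no nonfree totally reflexive module.
We give a short elementary proof, which does not need that assumption.
The extension classes are chosen in a power of the maximal ideal that does not contain $y$.
One matrix computation then shows both that the resulting modules are indecomposable and that they are nonisomorphic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two conjectures named after Brauer and Thrall, published in 1957 by Jans \cite{J}, predict that an algebra with infinitely many indecomposable modules has many large ones.

\begin{conj}[Brauer--Thrall]
For a finite-dimensional algebra of infinite representation type over a field $k$, the following hold.
\begin{enumerate}[(1)]
\item
The lengths of the finitely generated indecomposable modules are unbounded.
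\item
If $k$ is infinite, then infinitely many of these lengths are each attained by infinitely many nonisomorphic indecomposable modules.
\end{enumerate}
\end{conj}

\noindent
Part (1) is a theorem of Ro\u{\i}ter \cite{R}. For algebraically closed $k$, part (2) is due to Bautista \cite{Ba} and Bongartz \cite{Bo}.

Over a commutative Noetherian local ring $(R,\m,k)$, one can ask the same questions about totally reflexive modules, with multiplicity in place of length.
Christensen, Jorgensen, Rahmati, Striuli and Wiegand \cite{CJRSW} obtained results of both kinds for non-Gorenstein rings with $\m^3=0$ that have a \emph{pair of exact zerodivisors}, that is, elements $x,y\in\m$ with $(0:x)=(y)$ and $(0:y)=(x)$.
In higher dimension there is the following result of \cite{CGT}, in which a local ring is called \emph{G-regular} if it has no nonfree totally reflexive module.

\begin{thm}[Celikbas--Gheibi--Takahashi]\label{old}
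Suppose that $\{x,y\}$ is a pair of exact zerodivisors of $R$, that $\dim R/(x,y)\ge2$, and that $R/(x)$ is G-regular.
Then, for each $r\ge1$, at least $|k|$ nonisomorphic indecomposable totally reflexive modules occur as extensions of $R/(y)$ by $(R/(x))^r$.
\end{thm}

Our aim is to prove this theorem by a direct computation.
The statement below is the complete Main Theorem of \cite{CGT}, with the G-regularity hypothesis deleted.

\begin{mthm}
Suppose that $\{x,y\}$ is a pair of exact zerodivisors of a commutative Noetherian local ring $(R,\m,k)$ and that $\dim R/(x,y)\ge2$.
Denote by $s$ the multiplicity of the ring $R/(x)$ and by $t$ that of the ring $R/(y)$.
\begin{enumerate}[\rm(1)]
\item
For each $r\ge0$, some indecomposable $R$-module $M$ fits into an exact sequence
$$
0\to(R/(x))^r\to M\to R/(y)\to0.
$$
\item
For each $r\ge1$, there is a family $\{M_a\}_{a\in R}$ of indecomposable $R$-modules, with exact sequences
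$$
0\to(R/(x))^r\to M_a\to R/(y)\to0,
$$
such that $M_p\cong M_q$ implies $p-q\in\m$.
\end{enumerate}
The modules $M$ and $M_a$ are totally reflexive, have multiplicity $rs+t$, and have periodic minimal free resolutions of period at most $2$.
Hence, when $k$ is infinite and $r\ge1$, infinitely many nonisomorphic indecomposable modules have these three properties.
\end{mthm}

We compare our argument with earlier ones.

\begin{rem}
(1) The proof in \cite{CGT} analyzes a hypothetical direct summand of an extension.
One summand is shown to be an $R/(x)$-module. It is totally reflexive over $R/(x)$ by a change of rings theorem of Soto \cite{S}, and so free by G-regularity.
The summand is then split off from the exact sequence, a presentation of the remaining extension is found, and Fitting ideals give a contradiction.
Fitting ideals and a further lemma separate the isomorphism classes.
Here all these steps are replaced by Proposition \ref{key}, which reads off the coordinates of one vector.
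Indecomposability and nonisomorphism are thus proved without homological algebra. We use only Krull's intersection theorem, the degree of the Hilbert polynomial and Nakayama's lemma.

(2) Gheibi and Takahashi \cite[Theorem 1.3]{GT} extended Theorem \ref{old} from $(x)$ to a quasi-Gorenstein ideal $I$ of grade zero, assuming either that $R/I$ is G-regular or that $(0:I^2)=(0:I)$.
According to \cite{GT}, this also recovers results of Rahmati, Striuli and Wiegand \cite{RSW}.
Their proof follows the plan described in (1), and in the G-regular case it again relies on a change of rings theorem.
Corollary \ref{qg} shows that neither assumption is needed.

(3) Several of our ingredients are borrowed.
The shape of the presentation matrices, the way the parameter $a$ enters them, and the use of a growing Hilbert function are from \cite{CGT}; see also \cite{CS} for the last of these.
The periodic complex in Lemma \ref{ext} is due to Holm \cite[Section 3]{H} when $r=1$.
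Proving indecomposability by showing that a lifted idempotent is triangular with constant diagonal modulo $\m$ is a standard device. The closest instance is the proof of \cite[Proposition 3.2]{CJRSW}, which treats bidiagonal matrices whose nonzero entries lie outside $\m^2$.

(4) What we add is the choice of the entries above the diagonal in a power $\m^n$ with $y\notin\m^n$.
This is always possible, and it makes the device in (3) work for every pair $\{x,y\}$ as in Main Theorem.
Example \ref{deep} shows that the modules may decompose without it.
\end{rem}

\section{Preliminary results}

From now on $(R,\m,k)$ is a commutative Noetherian local ring, modules are finitely generated, and $E$ stands for an identity matrix of the appropriate size.
This section contains two known facts. They supply the exact sequences, resolutions and multiplicities in Main Theorem, and we include their proofs for completeness.

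\begin{dfn}
An $R$-module is \emph{totally reflexive} if it is the cokernel of a differential in a complex $C$ of finitely generated free modules such that both $C$ and $\Hom_R(C,R)$ are exact.
\end{dfn}

\noindent
Equivalently, the module is reflexive, and $\Ext_R^i(-,R)$ vanishes on it and on its dual for all $i>0$; see \cite[(4.1.4)]{C}.

\begin{lem}\label{ext}
Let $\{x,y\}$ be a pair of exact zerodivisors, let $r\ge0$, and let $z$ be a column of $r$ elements of $\m$.
Consider the square matrices
$$
T=\begin{pmatrix}xE&z\\0&y\end{pmatrix},\qquad
T'=\begin{pmatrix}yE&-z\\0&x\end{pmatrix}
$$
of size $r+1$.
Then $M=\Coker T$ is totally reflexive, the differentials of its minimal free resolution are $T,T',T,T',\dots$, and there is an exact sequence $0\to(R/(x))^r\to M\to R/(y)\to0$.
\end{lem}

\begin{proof}
Since $xy=0$, we have $TT'=T'T=0$. So there is a complex
$$
C:\quad\cdots\xrightarrow{T}R^{r+1}\xrightarrow{T'}R^{r+1}\xrightarrow{T}R^{r+1}\xrightarrow{T'}\cdots,
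$$
which we index so that $C_1\to C_0$ is $T$.
The first $r$ coordinates form a subcomplex $C'$, and $0\to C'\to C\to C/C'\to0$ splits in each degree.
Up to shift, $C'$, $C/C'$ and their duals are direct sums of copies of the exact complex $\cdots\xrightarrow{x}R\xrightarrow{y}R\xrightarrow{x}\cdots$.
Hence $C$ and its dual are exact, and $M$ is totally reflexive.
The parts of $C'$, $C$ and $C/C'$ in nonnegative degrees are minimal free resolutions of $(R/(x))^r$, $M$ and $R/(y)$. Their homology sequence is the required exact sequence.
\end{proof}

The equalities of dimensions in the next proof are a case of \cite[Theorem 4.1(b)]{AHS}.

\begin{lem}\label{mult}
In Lemma \ref{ext}, the multiplicity of $M$ is $rs+t$, where $s$ and $t$ are the multiplicities of the rings $R/(x)$ and $R/(y)$.
\end{lem}

\begin{proof}
Multiplicity is additive on short exact sequences of modules of dimension $\dim R$ \cite[Theorem 14.6]{M}. So it is enough to see that $\dim R/(x)=\dim R=\dim R/(y)$.
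If $\dim R/(x)<\dim R$, extend $x$ to a system of parameters of $R$, and let $\q$ be generated by the other parameters.
The recursion formula for multiplicities \cite[4.7.3, 4.7.4 and 4.7.6]{BH} gives
$$
0<\e((x)+\q,R)=\e(\q,R/(x))-\e(\q,(0:x)).
$$
This is impossible, because $(0:x)=(y)\cong R/(x)$.
The case of $y$ is symmetric.
\end{proof}

\section{The Brauer--Thrall type theorems}

In this section $\{x,y\}$ is a pair of exact zerodivisors with $\dim R/(x,y)\ge2$, and $r\ge1$ is fixed.
We begin by choosing the entries of our matrices.

\begin{lem}\label{choice}
There are an integer $n\ge1$ and elements $z_0,\dots,z_r\in\m^n$ such that:
\begin{enumerate}[\rm(i)]
\item
$y\notin\m^n$;
\item
if $c_0,\dots,c_r\in R$ and $c_0z_0+\dots+c_rz_r\in(x,y)$, then $c_0,\dots,c_r\in\m$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $y\ne0$, as $(0:y)\ne R$. By Krull's intersection theorem, (i) holds for all large $n$.
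Also for large $n$, the dimension of the $k$-vector space
$$
V_n=(\m^n+(x,y))/(\m^{n+1}+(x,y))
$$
is a polynomial in $n$ of degree $\dim R/(x,y)-1\ge1$; see \cite[Theorem 13.4]{M}.
So we can take $n$ with $y\notin\m^n$ and $\dim_kV_n>r$.
Any $z_0,\dots,z_r\in\m^n$ with linearly independent classes in $V_n$ satisfy (ii).
\end{proof}

Fix such elements. Let $e_1,\dots,e_{r+1}$ be the standard basis of $R^{r+1}$, and put $N=Re_1+\dots+Re_r$.
For $a\in R$ define
\begin{align*}
w_a&=(z_1+az_0)e_1+z_2e_2+\dots+z_re_r+ye_{r+1},\\
M_a&=R^{r+1}/(xN+Rw_a).
\end{align*}
Thus $M_a$ is the cokernel of the matrix $T$ of Lemma \ref{ext} whose last column is $w_a$.
The relations lie in $\m R^{r+1}$, so $M_a\otimes_Rk=k^{r+1}$.
The following computation is the heart of the paper.

\begin{prop}\label{key}
Let $p,q\in R$ and let $f:M_p\to M_q$ be a homomorphism.
Then there is $c\in R$ with $c(p-q)\in\m$ such that the matrix of $f\otimes_Rk$ is upper triangular with every diagonal entry equal to the class $\overline c\in k$.
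\end{prop}

\begin{proof}
Lift $f$ to a matrix $P:R^{r+1}\to R^{r+1}$.
Since $w_p$ vanishes in $M_p$, there is $c\in R$ with $Pw_p-cw_q\in xN$.
As $w_p-w_q=(p-q)z_0e_1$, this says that
\begin{equation}\label{rel}
(P-cE)w_p+c(p-q)z_0e_1\in xN.
\end{equation}
Write $P-cE=(d_{ij})$, and let $\delta_{ij}$ be the Kronecker delta.
For $1\le i\le r+1$, the $i$th coordinate of \eqref{rel} gives
$$
\bigl(pd_{i1}+\delta_{i1}c(p-q)\bigr)z_0+d_{i1}z_1+\dots+d_{ir}z_r\in(x,y).
$$
By Lemma \ref{choice}(ii), all these coefficients are in $\m$.
Hence $d_{ij}\in\m$ whenever $j\le r$, and the case $i=1$ yields $c(p-q)\in\m$.

Every vector in $xN$ has last coordinate zero. So \eqref{rel} also gives
$$
d_{r+1,r+1}\,y\in(z_0,\dots,z_r)\subseteq\m^n,
$$
and $d_{r+1,r+1}\in\m$ by Lemma \ref{choice}(i).
Therefore $P-cE$ is strictly upper triangular modulo $\m$.
\end{proof}

\begin{thm}\label{indec}
Each $M_a$ is indecomposable, and $M_p\cong M_q$ implies $p-q\in\m$.
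\end{thm}

\begin{proof}
Suppose that $M_a=M'\oplus M''$ with both summands nonzero, and let $f:M_a\to M_a$ be the projection onto $M'$.
By Nakayama's lemma, both $1$ and $0$ are eigenvalues of $f\otimes_Rk$.
But Proposition \ref{key} allows only one eigenvalue.

If $f:M_p\to M_q$ is an isomorphism, then $f\otimes_Rk$ is invertible. So the element $c$ of Proposition \ref{key} is a unit, and $p-q\in\m$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
For (2), use the modules $M_a$, which are indecomposable and distinguished as required by Theorem \ref{indec}.
For (1), take $M=M_0$ if $r\ge1$. If $r=0$, take $M=R/(y)$, which is indecomposable because it is a nonzero cyclic module over a local ring.
In all cases, Lemma \ref{ext} gives the exact sequence, total reflexivity and periodicity, and Lemma \ref{mult} gives the multiplicity.
The last assertion follows by letting $a$ run through representatives of the elements of $k$.
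\end{proof}

\section{Some consequences of Main Theorem}

Our first consequence extends \cite[Proposition 4.1]{CGT}, where $S$ is required to be G-regular and $x$ to lie outside $\n^2$.

\begin{cor}\label{prod}
Let $(S,\n)$ be a Noetherian local ring, and let $x,y\in\n$ be nonzerodivisors with $\dim S/(x,y)\ge2$.
Then all the conclusions of Main Theorem hold for $R=S/(xy)$ and the images of $x$ and $y$.
\end{cor}

\begin{proof}
For $c\in S$, we have $cx\in(xy)$ exactly when $c\in(y)$, and symmetrically.
So the images of $x$ and $y$ form a pair of exact zerodivisors, and $R/(x,y)=S/(x,y)$.
\end{proof}

\begin{ex}
Let $k$ be a field, $g=XY-Z^2$ and $R=k[[X,Y,Z]]/(g^2)$.
As $g$ is prime, every nonzero zerodivisor of $R$ has annihilator $(g)$. So $\{g,g\}$ is the only pair of exact zerodivisors, up to units.
The ring $R/(g)$ is Gorenstein and not regular, hence not G-regular, and $(0:g^2)\ne(0:g)$.
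Thus neither Theorem \ref{old} nor \cite[Theorem 1.3]{GT} applies.
Corollary \ref{prod} gives an indecomposable totally reflexive module of multiplicity $2(r+1)$ for each $r\ge0$, and infinitely many when $r\ge1$ and $k$ is infinite.
\end{ex}

Condition (i) of Lemma \ref{choice} takes over the role that G-regularity plays in \cite{CGT}, and it cannot simply be omitted.

\begin{ex}\label{deep}
Let $R=k[[X,Y,Z]]/(X^4)$, $x=y=X^2$ and $r=n=1$.
The elements $z_0=Y$ and $z_1=X$ satisfy (ii), but (i) fails.
Elementary row and column operations transform
$$
\begin{pmatrix}X^2&X\\0&X^2\end{pmatrix}\quad\text{into}\quad\begin{pmatrix}0&X\\-X^3&0\end{pmatrix},
$$
so that $M_0\cong R/(X)\oplus R/(X^3)$.
\end{ex}

Finally, our computation does not use that $(x)$ is principal.
A proper ideal $I$ is \emph{quasi-Gorenstein of grade zero} if $(0:I)\cong R/I$ and $\Ext_R^i(R/I,R)=0$ for all $i>0$.
For such an ideal, $R/I$ and $R/(0:I)$ are totally reflexive \cite[Remark 2.3(2)]{GT}.
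We obtain \cite[Theorem 1.3]{GT} without either of its two alternative hypotheses.

\begin{cor}\label{qg}
Let $I$ be a quasi-Gorenstein ideal of grade zero with $\dim I/I^2\ge2$, and let $r\ge1$.
Then there are nonfree indecomposable totally reflexive modules $M_a$ $(a\in R)$, each minimally generated by $r+1$ elements, with exact sequences
$$
0\to(R/I)^r\to M_a\to R/(0:I)\to0,
$$
such that $M_p\cong M_q$ implies $p-q\in\m$.
\end{cor}

\begin{proof}
Since $(0:I)\cong R/I$, we can write $(0:I)=(y)$ with $(0:y)=I$.
As $0\ne I\ne R$, we have $0\ne y\in\m$.
The module $I/I^2=I\otimes_RR/I$ has the same support as $R/(I+(y))$, so this ring has dimension at least $2$.
The proofs of Lemma \ref{choice}, Proposition \ref{key} and Theorem \ref{indec} remain valid word for word with $I+(y)$ in place of $(x,y)$ and $IN$ in place of $xN$.
Hence the modules $M_a=R^{r+1}/(IN+Rw_a)$ are indecomposable, and $M_p\cong M_q$ implies $p-q\in\m$.
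Their modules of relations are nonzero and lie in $\m R^{r+1}$, so they are nonfree and minimally generated by $r+1$ elements.

If $cw_a\in N$, then $cy=0$, so $c\in I$ and $cw_a\in IN$.
Thus the natural map $(R/I)^r=N/IN\to M_a$ is injective. Its cokernel is $R^{r+1}/(N+Rw_a)\cong R/(y)$.
An extension of totally reflexive modules is totally reflexive \cite[(1.1.10)]{C}, which completes the proof.
\end{proof}

\end{document}
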